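\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sq}{\operatorname{sq}}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\blacksquare$\medskip}
\newenvironment{proof-of-lemma}{\noindent{\em Proof of Lemma:~~}}{\hfill$\square$\medskip}

\title{The Price of Uncertain Context in Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study communication with contextual uncertainty, a model of Ghazi,
Komargodski, Kothari and Sudan in which Bob wants to compute $g(x,y)$ but Alice
knows only a function $f$ that is close to $g$. They showed that if both
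functions have $k$-bit one-way protocols and the inputs have mutual information
$I$, then $O(k(1+I))$ bits suffice with public coins, and they asked for the
correct exponent of $I$. The best lower bound was $\Omega(\sqrt{kI})$, due to
Ghazi and Sudan. We prove that the exponent is $1$. One-way protocols need
$\Omega(kI)$ bits, and protocols with any number of rounds need $\Omega(I)$ bits
even when $k$ is a constant. We also settle two questions of Ghazi and Sudan about
weaker randomness. Imperfectly shared coins achieve the same $O(k(1+I))$ bound for
every input distribution. With private coins, $n-O(1)$ bits may be needed on
$n$-bit inputs, even when $k=1$ and $I=0$.
\end{abstract}

\section{Introduction}
Yao's model of communication~\cite{yao79} asks how many bits two parties must
exchange to evaluate a function of their joint input. The answer is often far
smaller than the inputs themselves. The saving is possible because both parties
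know the function, and so each knows which features of the input matter to the
other. The function thus serves as a {\em context} for the conversation, and its
description is in general exponentially longer than the inputs.

It is a strong assumption that so large an object is shared exactly. Juba et
al.~\cite{jkks11} dropped the corresponding assumption in source coding, where
the context is a prior on messages. Ghazi, Komargodski, Kothari and
Sudan~\cite{gkks18} dropped it in Yao's model. In their {\em communication with
contextual uncertainty}, inputs $(x,y)$ are drawn from a known distribution,
Alice holds $x$ and a function $f$, and Bob holds $y$ and a function $g$. The two
functions disagree on a small fraction of the inputs, and Bob must output
$g(x,y)$. Suppose that each function on its own has a $k$-bit one-way protocol.
Ghazi et al.\ showed that $O(k(1+I))$ bits then suffice with public coins, where
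$I$ is the mutual information between the inputs.

They also proved a lower bound of $\Omega(\sqrt I)$, and left the correct exponent
of $I$ as an open question. Ghazi and Sudan~\cite{gs17} raised the lower bound for
one-way protocols to $\Omega(\sqrt{kI})$, and noted that their construction could
go no further, up to logarithmic factors. Our main result,
Theorem~\ref{public-lb}, closes the gap: one-way protocols need $\Omega(kI)$ bits,
so the {\em price of uncertain context} is a factor of $\Theta(1+I)$. For constant
$k$ we obtain $\Omega(I)$ against protocols with any number of rounds. This bound
is linear in the length of the inputs, where previously only the square root was
known.

Ghazi and Sudan also asked how much shared randomness is needed. They showed that
imperfectly shared coins suffice for product distributions, and left open whether
the loss for other distributions is much larger. We show that it is not
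(Theorem~\ref{isr-ub}). For private coins they proved a lower bound that grows like
an iterated logarithm of the input length $n$. We prove $n-O(1)$
(Theorem~\ref{private-lb}), which is optimal since Alice can always send $x$. In
particular, Newman's theorem~\cite{newman91} has no analogue in this model.

Both lower bounds resemble those that Braverman and Juba~\cite{bj19} proved for
source coding. Closeness of two priors is a worst-case promise, so they could
write the two inputs of a hard communication problem into a close pair of priors.
By giving the source constant entropy, they ensured that essentially the whole
cost of that problem counted as overhead. We write hard problems into close pairs
of functions that each cost a constant number of bits. Ghazi et al.\ also used a
reduction of this general kind, with parities as the functions. The new
ingredients for our main theorem are a family built from distances on a discrete
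torus, and a linear lower bound for the following problem that it conceals. Alice
has $m$ random points on a cycle of constant length $L$. Bob has the same points,
each moved forward by zero or one step at random. He must estimate a signed count
of the points that moved, to within a small multiple of $\sqrt m$.

\subsection{Aside: why not Gap-Hamming or discrepancy?}
On an even cycle, a point has moved exactly when its parity has changed. Our problem
thus resembles the Gap-Hamming problem, whose complexity is
linear~\cite{cr12}. We cannot simply quote that result, because the players know
more than the parities, and this makes a real difference. For example, Bob can
learn the number of moved points modulo $4$ from a two-bit message when $4$ divides
$L$, whereas finding the Hamming distance of independent strings modulo $4$ takes
$\Omega(m)$ bits. Nor does the spectral method of~\cite{gkks18} apply. At a small
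frequency $\omega$ it gives a factor of $\cos(\omega/2)$ per coordinate. Our
frequencies are of order $1/\sqrt m$, so the product of these factors is a
constant. We will instead show that a loss of order $\omega^2$ per coordinate
survives conditioning on a short transcript.

\section{The Model and Earlier Bounds}
Let $\mu$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, and let
$(X,Y)\sim\mu$. Functions take values in $\{\pm1\}$, and logarithms are to base
$2$. A protocol is {\em one-way} if it consists of a single message from Alice.
Bob produces the output. The {\em cost} of a protocol is the depth $C$ of its
tree, so there are at most $2^C$ transcripts.

\begin{definition}[Close pairs~\cite{gkks18}]
The class $\F^\mu_{k,\epsilon,\delta}$ consists of the pairs $(f,g)$ such that
$\Pr_\mu[f\neq g]\leq\delta$ and each of $f,g$ has a deterministic one-way protocol
of cost $k$ and error at most $\epsilon$ under $\mu$.
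\end{definition}

\begin{definition}[Uncertain protocols~\cite{gkks18}]
A protocol for a class $\F$ gives Alice $(f,x)$ and gives Bob $(g,y)$. It has
{\em error} at most $\epsilon'$ if, for every $(f,g)\in\F$, Bob outputs $g(X,Y)$
with probability at least $1-\epsilon'$ over $(X,Y)\sim\mu$ and the coins.
\end{definition}

The protocol may depend on $\mu$ and $\F$, but not on the pair $(f,g)$. Its coins
are uniform $\pm1$ strings $r$ for Alice and $r'$ for Bob, of any finite length.
They are {\em $\rho$-correlated} if the pairs $(r_l,r'_l)$ are independent and
$\E[r_lr'_l]=\rho$. Public coins are the case $\rho=1$, private coins are the case
$\rho=0$, and the values in between are {\em imperfectly shared}~\cite{cgms17}.

\begin{theorem}[Ghazi et al.~\cite{gkks18}]\label{gkks-thm}
For every $\theta\in(0,1/2)$, the class $\F^\mu_{k,\epsilon,\delta}$ has a one-way
public-coin protocol with error $\epsilon+2\delta+\theta$ and cost
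\[
O\left(\frac{k+\log(1/\theta)}{\theta^2}\left(1+\frac{I(X;Y)}{\theta^2}\right)\right).
\]
\end{theorem}
In this protocol Alice conveys $O(k)$ samples from the law of $Y$ given $X=x$,
labeled by $f(x,\cdot)$. Bob's own protocol offers $2^k$ candidates for the
function $g(x,\cdot)$, and he uses the one that best fits the labels. Each sample
costs $O(1+I(X;Y))$ bits, by the sampling method of Braverman and Rao~\cite{br14}.

The earlier lower bounds are as follows. Ghazi et al.\ gave a distribution on
$n$-bit inputs, with mutual information about $n$, for which $\F^\mu_{1,0,\delta}$
requires $\Omega(\sqrt{\delta n})$ bits in any number of rounds. Ghazi and
Sudan~\cite{gs17} combined $k$ copies of it by majority to obtain their one-way
bound of $\Omega(\sqrt{kI})$. For private coins, uniform inputs and constant $k$,
they proved $\Omega(\log^{(t)}n)$, where $\log^{(t)}$ is the $t$-fold logarithm and
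$t$ depends on $\delta$ and the error. They observed that their family cannot give
more than $\Theta(\log\log n)$. On the positive side, they showed that
$O_\theta(k/\rho^2)$ bits suffice with $\rho$-correlated coins when $\mu$ is a
product distribution. We know of no later improvement to these bounds.

We will use Pinsker's inequality in the following form: the total variation
distance between the law of $(A,B)$ and the product of its marginals is at most
$\sqrt{I(A;B)/2}$.

\section{The Price of Uncertain Context}
We begin with private coins, where the embedding is simplest. We then turn to
shared coins, for which we give a protocol and a matching lower bound. In each
lower bound the hard problem is carried by the pair $(f,g)$, and would disappear
if the players knew that $f=g$.

\subsection{Lower bound for private coins}
Under the uniform distribution, Theorem~\ref{gkks-thm} handles one-bit functions
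at constant cost. Without shared coins, almost all of Alice's input must be paid
for.

\begin{theorem}\label{private-lb}
Let $\mu$ be uniform on $\{0,1\}^n\times\{0,1\}^n$ and let $\delta\in(0,1)$. Every
private-coin protocol for $\F^\mu_{1,0,\delta}$ with error less than $(1-\delta)/2$
has cost greater than $n-\log(2/\delta)$, regardless of the number of rounds.
\end{theorem}
\begin{proof}
Put $N=2^n$ and $D=\lfloor\delta N/2\rfloor$, and identify $\{0,1\}^n$ with
$\{1,\ldots,N\}$. For $u\in\{\pm1\}^N$ define $f_u(x,y)=u_xu_y$. This function has
a one-bit protocol. If $u$ and $v$ are within Hamming distance $D$, then $f_u$ and
$f_v$ disagree with probability at most $2D/N\leq\delta$, so
$(f_u,f_v)\in\F^\mu_{1,0,\delta}$. The important feature of the family is that
$f_{-u}=f_u$.

\begin{lemma}\label{odd-lem}
A protocol as in the theorem, of cost $C$, yields maps
$A,B:\{\pm1\}^N\to\R^{2^C}$ such that $A(-u)=-A(u)$ for all $u$, and
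$\langle A(u),B(v)\rangle>0$ whenever $u$ and $v$ are within distance $D$.
\end{lemma}
\begin{proof-of-lemma}
Let $O$ be the output on the pair $(f_u,f_v)$. The error bound gives
$\E[O\,v_Xv_Y]>\delta$. Replacing $v_X$ by $u_X$ changes this expectation by at
most $2D/N\leq\delta$, so $\E[O\,u_Xv_Y]>0$.

Since the coins are private, for each transcript $\pi$ and fixed inputs the
expectation of $O$ times the indicator of $\pi$ has the form
$A'_\pi(f,x)B'_\pi(g,y)$. Define
\[
A(u)_\pi=\E[u_XA'_\pi(f_u,X)],\qquad B(v)_\pi=\E[v_YB'_\pi(f_v,Y)].
\]
As $X$ and $Y$ are independent, $\langle A(u),B(v)\rangle=\E[O\,u_Xv_Y]$. Finally,
$A$ is odd because $f_{-u}=f_u$.
\end{proof-of-lemma}

What remains is a sign-rank bound for the Gap-Hamming problem with a very wide gap.
Such bounds were obtained from the Borsuk--Ulam theorem by Hatami, Hosseini and
Meng~\cite{hhm23}, and developed further by Frick, Hosseini and
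Vasileuski~\cite{fhv26}. We claim no novelty for this step, but include a proof
using the map of Hobby and Rice~\cite{hr65}.

\begin{lemma}
If maps $A,B$ as in Lemma~\ref{odd-lem} exist, then $2^C>D$.
\end{lemma}
\begin{proof-of-lemma}
For $z\in[-1,1]^N$, let $\bar A(z)=\E[A(u)]$, where $u$ has independent $\pm1$
coordinates with means $z_l$. The map $\bar A$ is continuous and odd. Suppose that
all but at most $D$ coordinates of $z$ are $\pm1$, and fix any possible outcome $v$
of $u$. Every other outcome is within distance $D$ of $v$. Hence
$\langle\bar A(z),B(v)\rangle>0$, and $\bar A(z)\neq0$.

Given a unit vector $t=(t_0,\ldots,t_D)$, cut $[0,N]$ into consecutive intervals of
lengths $Nt_0^2,\ldots,Nt_D^2$, and consider the step function equal to the sign of
$t_i$ on the $i$th interval. Let $z(t)_l$ be its integral over $[l-1,l]$. The map
$t\mapsto z(t)$ is continuous and odd. There are only $D$ cuts, so all but at most
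$D$ coordinates of $z(t)$ are $\pm1$. Thus $t\mapsto\bar A(z(t))$ is a continuous
odd map from the sphere $S^D$ to $\R^{2^C}$ with no zero. By the Borsuk--Ulam
theorem, this requires $2^C>D$.
\end{proof-of-lemma}

\noindent
Therefore $2^C\geq D+1>\delta N/2$, as claimed.
\end{proof}

The theorem also limits the use of weakly correlated coins. If a message $T$ is
generated from $r$, then $I(T;r')\leq\rho^2I(T;r)$~\cite{ag76}. So in a one-way
protocol of cost $C$, replacing $r'$ by an independent string changes the error by
at most $\rho\sqrt{C/2}$. For $\delta\leq1/10$ and error $1/4$, it follows that the
class in Theorem~\ref{private-lb} requires one-way cost at least
$\min\{n-\log(2/\delta),\,1/(16\rho^2)\}$.

\subsection{The price of uncertainty when coins are shared}
We now allow $\rho>0$ and arbitrary input distributions.

\subsubsection{An efficient protocol with imperfectly shared coins}
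The protocol of Theorem~\ref{gkks-thm} uses public coins to convey samples from a
distribution that only Alice knows. We avoid this step. Instead, a deterministic
message removes all the correlation that a $k$-bit protocol could detect.

\begin{theorem}\label{isr-ub}
For every $\mu$, $k\geq1$, $\rho\in(0,1]$ and $\theta\in(0,1/2)$, the class
$\F^\mu_{k,\epsilon,\delta}$ has a one-way protocol with $\rho$-correlated coins,
error $3\epsilon+2\delta+\theta$, and cost
\[
O\left(\frac{k\,I(X;Y)}{\theta^2}+\frac{k+\log(1/\theta)}{\rho^2\theta^2}\right).
\]
\end{theorem}
\begin{proof}
The first step is an entropy increment argument, as in Tao's proof of the
regularity lemma~\cite{tao06}.

\begin{lemma}\label{reg-lem}
There is a function $W$ of $X$, depending only on $\mu$, $k$ and $\theta$, with at
most $2k\,I(X;Y)/\theta^2$ output bits, such that $I(T;Y\mid W)\leq\theta^2$ for
every $2k$-bit function $T$ of $X$.
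\end{lemma}
\begin{proof-of-lemma}
Start with the empty string. While some $T$ violates the condition, append it to
$W$. Each step increases $I(W;Y)$ by more than $\theta^2$, and $I(W;Y)\leq I(X;Y)$
throughout.
\end{proof-of-lemma}

Alice chooses a $k$-bit one-way protocol for $f$ with error at most $\epsilon$, by a
rule that does not depend on $x$. Write its output as $F(x,y)=\phi_{\pi(x)}(y)$,
where $\pi(x)$ is its message. Bob likewise chooses $G(x,y)=\psi_{\pi'(x)}(y)$ for
$g$. Then $\Pr_\mu[F\neq G]\leq\delta+2\epsilon$.

Alice first sends $w=W(x)$. Let $\nu_w$ be the law of $Y$ given $W=w$. For each $w$,
the protocol fixes in advance a list $y_1,\ldots,y_N$, with $N$ odd, whose
empirical distribution is within total variation distance $\theta$ of $\nu_w$.
Alice forms the vector $a=(\phi_{\pi(x)}(y_l))_l$, and Bob forms the $2^k$ vectors
$b^i=(\psi_i(y_l))_l$.

They now estimate inner products by a sign sketch, in the spirit
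of~\cite{cgms17,gs17}. In one trial they take $N$ fresh coins each, and Alice sends
the sign $\sigma$ of $\langle a,r\rangle$. Let $\lambda=\E|r_1+\cdots+r_N|$, which is
at least $\sqrt{N/3}$ by the fourth moment inequality. By symmetry
$\E[\sigma r'_l]=\rho a_l\lambda/N$. Hence
$\sigma\langle b^i,r'\rangle/(\rho\lambda)$ has mean $\langle a,b^i\rangle/N$ and
second moment at most $3/\rho^2$. Bob takes the median of $O(k+\log(1/\theta))$
averages, each over $O(1/(\rho\theta)^2)$ trials. With probability at least
$1-\theta$, this gives all $2^k$ values $\langle a,b^i\rangle/N$ to within $\theta$.
He selects the index $\hat\imath$ with the largest estimate and outputs
$\psi_{\hat\imath}(y)$.

Let $Y^*$ be drawn from $\nu_W$, independently of $X$ given $W$. When the estimates
are accurate, the fraction of the list on which $\psi_{\hat\imath}$ disagrees with
$\phi_{\pi(x)}$ exceeds the corresponding fraction for $\psi_{\pi'(x)}$ by at most
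$\theta$. Passing from the list to $\nu_w$ costs $2\theta$, and inaccurate estimates
cost a further $\theta$. So
\[
\Pr[\psi_{\hat\imath}(Y^*)\neq F(X,Y^*)]\leq\Pr[G(X,Y^*)\neq F(X,Y^*)]+4\theta.
\]
Put $T=(\pi(X),\pi'(X))$. Both events depend only on $(W,T,Y^*)$ and the coins. By
Lemma~\ref{reg-lem} and Pinsker's inequality, replacing $Y^*$ by $Y$ changes each
probability by at most $\theta$. The output therefore differs from $F(X,Y)$ with
probability at most $\delta+2\epsilon+6\theta$. Since
$\Pr_\mu[F\neq g]\leq\epsilon+\delta$, the theorem follows on replacing $\theta$ by
$\theta/6$.
\end{proof}

\noindent
The error has $3\epsilon$ where Theorem~\ref{gkks-thm} has $\epsilon$. For functions
with exact protocols the two error bounds agree.

\subsubsection{Lower bound with public coins}
The term $k\,I(X;Y)$ in Theorem~\ref{isr-ub} pays for a message that uses no
randomness. Our main theorem says that even public coins cannot reduce it.

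\begin{theorem}\label{public-lb}
For all $\delta,\eta\in(0,1/2)$ there are constants $c>0$ and $k_0$ such that the
following hold for all $k,I\geq k_0$.
\begin{enumerate}
\item[(a)] There is a distribution $\mu$ with mutual information at most $I$ such
that every one-way public-coin protocol for $\F^\mu_{k,0,\delta}$ with error at most
$1/2-\eta$ has cost at least $ckI$.
\item[(b)] There is a distribution $\mu$ with mutual information at most $I$, on
inputs of $O_{\delta,\eta}(I)$ bits, such that every public-coin protocol for
$\F^\mu_{k_0,0,\delta}$ with error at most $1/2-\eta$ has cost at least $cI$,
regardless of the number of rounds.
\end{enumerate}
\end{theorem}
\begin{proof}
We will use the Erd\H{o}s--Tur\'an inequality~\cite{et48}: there is an absolute
constant $C_0$ such that for every real random variable $U$, every arc
$J\subseteq\R/\Z$ and every integer $R\geq1$,
\begin{equation}\label{et-eq}
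\bigl|\Pr[U\bmod1\in J]-|J|\bigr|\leq
C_0\left(\frac1R+\sum_{h=1}^R\frac1h\bigl|\E\exp(2\pi\ii hU)\bigr|\right).
\end{equation}
Put $R=\lceil4C_0/\eta\rceil$ and $\beta=4R$. Let $K$ and $L$ be the least powers of
two with $K\geq8/\delta$ and $L\geq(8\beta/\delta)^2$. All of these are constants.
The construction has two further parameters, a dimension $n$ and a number of blocks
$s$.

Alice's input is $x=(x^1,\ldots,x^s)$, where the blocks are independent and uniform
in $\Z_L^n$. Bob's input is $(j,y,\gamma)$, where $j$ is a uniform block index,
$\gamma$ is uniform in $\Z_K$, and $y=x^j+\xi$ for a uniform $\xi\in\{0,1\}^n$. These
choices are independent. Call this distribution $\mu$. Its mutual information is
$n(\log L-1)$, whatever the value of $s$.

For $u\in\Z_L$, let $\tau(u)$ be the distance from $u$ to $0$ along the cycle. For
$z,z'\in\Z_L^n$, put
\[
d(z,z')=\sum_{l=1}^n\tau(z_l-z'_l),\qquad
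Q(z,z')=\left\lfloor\frac{K\beta\,d(z,z')}{\sqrt n}\right\rfloor .
\]
Let $\sq(t)$ be $1$ if $t\bmod1\in[0,1/2)$ and $-1$ otherwise. A function in our
family is specified by a list of {\em landmarks} $a=(a^1,\ldots,a^s)$ in $\Z_L^n$:
\[
f_a\bigl(x,(j,y,\gamma)\bigr)=\sq\left(\frac{Q(x^j,a^j)-Q(y,a^j)+\gamma}{K}\right).
\]

\begin{lemma}\label{close-lem}
If $b=a+\xi'$ with $\xi'\in\{0,1\}^{sn}$, then
$(f_a,f_b)\in\F^\mu_{s\log K,0,\delta}$.
\end{lemma}
\begin{proof-of-lemma}
When the landmarks are common knowledge, it is enough for Alice to send
$Q(x^i,a^i)\bmod K$ for each block $i$. This takes $s\log K$ bits.

For closeness, fix $j$ and drop it from the notation. Write
\[
\Delta=d(x,a)-d(y,a)-d(x,b)+d(y,b)=\sum_l\Delta_l ,
\]
where $\Delta_l$ is the contribution of coordinate $l$. We have $\Delta_l=0$ unless
$\xi_l=\xi'_l=1$. In that case $\Delta_l=2\tau(u)-\tau(u+1)-\tau(u-1)$ with
$u=x_l-a_l$ uniform, and this is $-2$ at $u=0$, is $2$ at $u=L/2$, and vanishes
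elsewhere. So the $\Delta_l$ are independent, have mean zero, and satisfy
$\E\Delta_l^2\leq4/L$. It follows that $\E|\Delta|\leq2\sqrt{n/L}$.

The integers $Q(x,a)-Q(y,a)$ and $Q(x,b)-Q(y,b)$ differ by at most
$K\beta|\Delta|/\sqrt n+2$. If they differ by $t$, then $f_a\neq f_b$ for at most $2t$
values of $\gamma$. Hence $\Pr_\mu[f_a\neq f_b]\leq4\beta/\sqrt L+4/K\leq\delta$.
\end{proof-of-lemma}

The next lemma is the lower bound for the cycle problem of the introduction. Its
proof tracks a conditional characteristic function one coordinate at a time, as Rao
and Yehudayoff~\cite{ry18} do for inner products of independent vectors. The
conditioning on a prefix of one input and a suffix of the other comes from direct
sum arguments~\cite{br14}; Sawettamalya and Yu~\cite{sy26} use it to decompose a
conditional variance. The role of the cycle is reminiscent of the odd cycle
game~\cite{raz11}.

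\begin{lemma}\label{cycle-lem}
Let $p\in\Z_L^m$ and $\xi\in\{0,1\}^m$ be independent and uniform, and let $q=p+\xi$.
Fix signs $\kappa_l\in\{\pm1\}$ and put $Z=\sum_l\kappa_l\xi_l$. Let $\Pi$ be a finite
random variable such that $\Pr[\Pi=\pi\mid p,q]$ has the form $A_\pi(p)B_\pi(q)$, and
let $\Lambda=I(p;\Pi\mid q)+I(q;\Pi\mid p)$. Then for $0<\omega\leq\pi/L$,
\[
\E\Bigl|\E\bigl[\exp(\ii\omega Z)\mid\Pi,q\bigr]\Bigr|^2\leq
\frac{30}{\omega^2m}+\frac{64L^2\Lambda}{m}.
\]
\end{lemma}
\begin{proof-of-lemma}
For $0\leq l\leq m$ define
\[
M_l=\E\left[\exp\Bigl(\ii\omega\sum_{t>l}\kappa_t\xi_t\Bigr)\;\Big|\;
\Pi,p_{\leq l},q_{>l}\right],\qquad\Phi_l=\E|M_l|^2 .
\]
Then $|M_l|\leq1$ and $\Phi_m=1$, and our task is to bound $\Phi_0$. For $l\geq1$,
let $V_l=(\Pi,p_{<l},q_{>l})$. Note that $M_l$ is a function of $(V_l,p_l)$, while
$M_{l-1}$ is a function of $(V_l,q_l)$.

Once $\Pi$, $p_{\leq l}$ and $q_{>l}$ are fixed, the joint law of the remaining
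variables is a function of $p_{>l}$ times a function of $q_{\leq l}$. So $p_{>l}$ and
$q_{\leq l}$ are conditionally independent, and $M_l$ is unchanged if we also
condition on $q_l$. By the tower property,
$M_{l-1}=\E[\exp(\ii\omega\kappa_l\xi_l)M_l\mid V_l,q_l]$. Conditional expectation is
an orthogonal projection, so
\begin{equation}\label{pyth-eq}
\Phi_l-\Phi_{l-1}=\E\bigl|\exp(\ii\omega\kappa_l\xi_l)M_l-M_{l-1}\bigr|^2 .
\end{equation}
In particular $\Phi_l\geq\Phi_0$ for all $l$.

The $2L$ possible values of $(p_l,q_l)$ are the edges of a cycle of length $2L$,
whose vertices are alternately values of $p_l$ and values of $q_l$. Call a value $v$
of $V_l$ {\em balanced} if, given $V_l=v$, every edge has probability between
$\frac1{4L}$ and $\frac3{4L}$. We will show that balanced values make
(\ref{pyth-eq}) large, and that most values are balanced.

First suppose that $(p_l,q_l)$ is a uniform edge, so that $q_l$ and $\xi_l$ are
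independent and uniform. For any $\phi,\psi:\Z_L\to\mathbb C$,
\begin{align*}
\E\bigl|\exp(\ii\omega\kappa_l\xi_l)\phi(p_l)-\psi(q_l)\bigr|^2
&\geq\frac14\,\E\bigl|\phi(q_l)-\exp(\ii\omega\kappa_l)\phi(q_l-1)\bigr|^2\\
&=\sum_{t\in\Z_L}|\hat\phi(t)|^2
\sin^2\left(\frac{\omega\kappa_l}2-\frac{\pi t}L\right)
\;\geq\;\frac{\omega^2}{\pi^2}\,\E|\phi(p_l)|^2 .
\end{align*}
The first step chooses the best $\psi(q_l)$, namely the midpoint of the two values
it is compared with. The second is Parseval's identity. The third holds because
$\omega\leq\pi/L$ keeps the argument of each sine at distance at least $\omega/2$
from $\pi\Z$. Given a balanced value of $V_l$, every edge probability is between
$1/2$ and $3/2$ times the uniform one. The same inequality then holds for the
conditional law with $\omega^2/(3\pi^2)\geq\omega^2/30$ in place of
$\omega^2/\pi^2$. Apply it with $M_l$ as $\phi$ and $M_{l-1}$ as $\psi$, and let
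$u_l$ be the probability that $V_l$ is not balanced. Since $|M_l|\leq1$, we get from
(\ref{pyth-eq}) that
\begin{equation}\label{step-eq}
\Phi_l-\Phi_{l-1}\geq\frac{\omega^2}{30}(\Phi_l-u_l)\geq
\frac{\omega^2}{30}(\Phi_0-u_l).
\end{equation}

To bound $u_l$, put $\epsilon_l=2-H(\xi_l\mid V_l,q_l)-H(\xi_l\mid V_l,p_l)$. Extra
conditioning cannot increase entropy, so
\[
\sum_lH(\xi_l\mid V_l,q_l)\geq\sum_lH(\xi_l\mid\Pi,q,\xi_{<l})
=H(\xi\mid\Pi,q)=m-I(p;\Pi\mid q).
\]
In the same way, conditioning on $(\Pi,p,\xi_{>l})$ gives
$\sum_lH(\xi_l\mid V_l,p_l)\geq m-I(q;\Pi\mid p)$. Thus
$\sum_l\epsilon_l\leq\Lambda$.

Given $V_l=v$, each vertex of the cycle has two incident edges. Take the absolute
difference of their probabilities, and let $S_p(v)$ and $S_q(v)$ be the sums of
these differences over the two kinds of vertex. We have
\[
S_q(v)=\E\Bigl[\,\bigl|2\Pr[\xi_l=1\mid V_l,q_l]-1\bigr|\;\Big|\;V_l=v\Bigr].
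\]
A bit with mean $\alpha$ has entropy at most $1-(2\alpha-1)^2/2$. So by Jensen's
inequality $\E S_q^2\leq2(1-H(\xi_l\mid V_l,q_l))$, and likewise for $S_p$. Hence
$\E(S_p+S_q)^2\leq4\epsilon_l$. Walking along the cycle, we see that any two edge
probabilities differ by at most $S_p+S_q$. Their average is $\frac1{2L}$, so an
unbalanced value has $S_p+S_q>\frac1{4L}$. Markov's inequality now gives
$u_l\leq64L^2\epsilon_l$.

Summing (\ref{step-eq}) over $l$ yields
$1\geq\frac{\omega^2}{30}(m\Phi_0-64L^2\Lambda)$, which is the claim.
\end{proof-of-lemma}

We now show that a protocol for our family must solve the cycle problem.

\begin{lemma}\label{embed-lem}
Let $n$ be sufficiently large in terms of $\delta$ and $\eta$. Consider a
public-coin protocol of cost $C$ with error at most $1/2-\eta$ on all the pairs in
Lemma~\ref{close-lem}. If the protocol is one-way, or if $s=1$, then
$C=\Omega_{\delta,\eta}(sn)$.
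\end{lemma}
\begin{proof-of-lemma}
Choose $a$ and $\xi'$ uniformly, and let $b=a+\xi'$. By the easy direction of the
min-max principle, we may fix the coins so that the resulting deterministic protocol
has error at most $1/2-\eta$ on the random pair $(f_a,f_b)$ and inputs from $\mu$.
Let $T$ be its transcript. It is convenient to draw a noise vector $\xi^i$ and set
$y^i=x^i+\xi^i$ in every block, with Bob receiving $y=y^j$.

Call a coordinate {\em live} if its bits in $\xi$ and $\xi'$ are equal. Let $\Gamma$
record which coordinates are live, the value of $x-a$ at each live coordinate, and
the values of $x,y,a,b$ at all other coordinates. Let $p^i$ and $q^i$ be the
restrictions of $a^i$ and $b^i$ to the live coordinates. Given $\Gamma$, the pairs
$(p^i,q^i)$ are independent, and each is distributed as in Lemma~\ref{cycle-lem}. At
a live coordinate $y-b=x-a$. So, given $\Gamma$, Alice's data $(a,x)$ are determined
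by $p=(p^i)_i$, and Bob's data $b$ and $y^1,\ldots,y^s$ are determined by
$q=(q^i)_i$.

Condition on $\Sigma=(\Gamma,j,\gamma)$, and let $m$ be the number of live
coordinates in block $j$. At such a coordinate, with $u=x^j_l-a^j_l$,
\[
\tau(x^j_l-b^j_l)=\tau(u-\xi^j_l)=\tau(u)+\kappa_l\xi^j_l,\qquad
\kappa_l=\tau(u-1)-\tau(u).
\]
Here $\kappa_l=\pm1$ because $L$ is even, and $\kappa_l$ is determined by $\Gamma$.
Thus $d(x^j,b^j)$ is a function of $\Sigma$ plus $Z=\sum_l\kappa_l\xi^j_l$, where the
sum is over the live coordinates. Because $K$ is even, removing the floor from
$Q(x^j,b^j)$ does not change $f_b$. The value that Bob needs is therefore
\[
\sq(U+\zeta),\qquad U=\beta Z/\sqrt n,
\]
where $\zeta$ is a function of $\Sigma$ and $q^j$.

Let $\Pi=(T,(q^i)_{i\neq j})$. Bob's output is a function of $(\Sigma,\Pi,q^j)$. We
claim that, given $\Sigma$, Lemma~\ref{cycle-lem} applies to $p^j$, $q^j$ and $\Pi$,
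and that its parameter $\Lambda=\Lambda(\Sigma)$ satisfies $\E\Lambda\leq2C/s$.

If $s=1$, then $\Pi$ is the transcript of a deterministic protocol on $(p^1,q^1)$.
It has the required product form, and each term of $\Lambda$ is at most $C$. If the
protocol is one-way, then $T$ is a function of $\Gamma$ and $p$. The law of $\Pi$
given $(p^j,q^j)$ then depends only on $p^j$. This gives the product form, and also
$I(q^j;\Pi\mid p^j)=0$. The other term of $\Lambda$ equals $I(p^j;T\mid q)$. Given
$\Gamma$ and $q$, the blocks $p^i$ are independent, so
\[
\sum_{i=1}^sI(p^i;T\mid q,\Gamma)\leq I(p;T\mid q,\Gamma)\leq C.
\]
Averaging over $j$ proves the claim.

For $1\leq h\leq R$, the frequency $\omega=2\pi h\beta/\sqrt n$ is at most $\pi/L$
once $n$ is large. When $m\geq n/3$, Lemma~\ref{cycle-lem} and the Cauchy--Schwarz
inequality give
\[
\E\Bigl[\,\bigl|\E[\exp(2\pi\ii hU)\mid\Sigma,\Pi,q^j]\bigr|\;\Big|\;\Sigma\Bigr]
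\leq\frac2{h\beta}+14L\sqrt{\frac\Lambda n}.
\]
Given $(\Sigma,\Pi,q^j)$, Bob is correct exactly when $U\bmod1$ lies in a certain arc
of length $1/2$. Apply (\ref{et-eq}) to this conditional law and average, using
$\E\sqrt\Lambda\leq\sqrt{2C/s}$. We obtain
\[
\eta\leq\Pr[m<n/3]+C_0\left(\frac1R+\frac4\beta+14RL\sqrt{\frac{2C}{sn}}\right).
\]
The variable $m$ is binomial with mean $n/2$, so the first term is at most $\eta/4$
for large $n$. Our choice of $R$ and $\beta$ makes $C_0(1/R+4/\beta)\leq\eta/2$. Hence
$\sqrt{2C/(sn)}\geq\eta/(56C_0RL)$, and the lemma follows.
\end{proof-of-lemma}

To finish, let $n=\lfloor I/(\log L-1)\rfloor$. Take $k_0\geq\log K$ large enough
that $I\geq k_0$ makes this $n$ admissible in Lemma~\ref{embed-lem}. For part (a),
let $s=\lfloor k/\log K\rfloor$, so that $sn=\Omega_{\delta,\eta}(kI)$. For part (b),
let $s=1$, so that each input has at most $n\log L+\log K$ bits.
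Lemmas~\ref{close-lem} and~\ref{embed-lem} give both parts.
\end{proof}

When $I<k_0$, a one-way lower bound of $\Omega(k)$ holds even without uncertainty:
let $f=g$ be the function that returns a uniformly chosen bit of Alice's uniform
$k$-bit string. Combining this standard example with Theorems~\ref{isr-ub}
and~\ref{public-lb} determines the price up to a constant factor.

\begin{corollary}
Fix $\delta>0$, an error $\epsilon'\in(2\delta,1/2)$ and a correlation
$\rho\in(0,1]$. For all sufficiently large $k$ and all $I\geq0$, the one-way cost of
$\F^\mu_{k,0,\delta}$ with $\rho$-correlated coins and error $\epsilon'$, maximized
over distributions $\mu$ with mutual information at most $I$, is $\Theta(k(1+I))$.
\end{corollary}

\section{Suggestions for future work}
Our results leave several questions. The first is whether interaction can lower the
price for the class $\F^\mu_{k,0,\delta}$ when $k$ and $I$ are both large. For
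constant $k$ it cannot, by Theorem~\ref{public-lb}(b). Our example for part (a),
however, becomes easier if Bob may announce his block, and we do not know whether
$O(k+I)$ bits always suffice with interaction.

Second, our hard functions cost $\log K=O(\log(1/\delta))$ bits without uncertainty,
and our bound concerns a constant advantage over guessing. The square-root bound of
Ghazi et al.\ holds for one-bit functions and for much smaller advantages. It would
be good to know whether $\Omega(I)$ holds already for $k=1$, and to find the right
dependence on $\delta$, which we have not tried to optimize.

Finally, consider coins whose correlation $\rho$ tends to zero. The remark after
Theorem~\ref{private-lb} shows that the term $1/\rho^2$ in Theorem~\ref{isr-ub} is
needed. We have not shown that it must be multiplied by $k$. Doing so appears to
call for a direct sum version of the Borsuk--Ulam argument, and would show that the
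one-way cost is $\Theta(k(I+1/\rho^2))$ in all three parameters.

\end{document}
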